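\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pb}{\partial_\beta}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{[\![#1]\!]}

\title{An optimally convergent ultraweak discontinuous Galerkin method for nonlinear dispersive equations on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We construct a hybridized discontinuous Galerkin method, free of penalty terms, for Hamiltonian dispersive equations of any odd order $2m+1\ge3$ in any space dimension. We prove that it converges to smooth periodic solutions with the optimal order $k+1$ in $L^2$ on arbitrary quasi-uniform simplicial meshes. The equation may be nonlinear in its leading term, as long as the dispersion does not degenerate. In up to three dimensions it is enough that $k\ge m+1$, and the Zakharov--Kuznetsov and Kawahara equations are covered for every $k\ge1$. The half order that an upwind flux loses on a general mesh is lost here only in a discrete $H^m$ norm, and a space-time duality argument recovers it in $L^2$. We also prove that the usual alternating fluxes cannot give such a result. On triangles, the worst-case order of the local discontinuous Galerkin method for the linear Zakharov--Kuznetsov equation is exactly $k-\frac12$. The ultraweak-local method of degree $k\ge2$ has order at most $k-1$ on every quasi-uniform family of triangulations.

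\section{Introduction}

This paper is concerned with discontinuous Galerkin (DG) methods for the equations
\begin{equation}\label{pde}
u_t+\beta\cdot\nabla w=0,\qquad
w=\sum_{j=0}^m(-1)^j\dv^j\frac{\partial F}{\partial Y_j}(u,\nabla u,\dots,\nabla^mu),
\end{equation}
of order $n=2m+1\ge3$ in $d$ dimensions, with periodic boundary conditions. The vector $\beta$ is constant, $F(Y_0,\dots,Y_m)$ is smooth, and $w$ is the variational derivative of the Hamiltonian $\int F\,dx$. Three examples are:
\begin{itemize}
\item The Zakharov--Kuznetsov (ZK) equation of plasma physics, which is the generalized KdV equation when $d=1$:
\begin{equation}\label{zk}
u_t+f(u)_x+\Delta u_x=0.
\end{equation}
Here $\beta=-e_1$ and $F=\frac12|\nabla u|^2-\int^uf$. Adding a multiple of $|\nabla^2u|^2$ to $F$ gives equations of Kawahara type.
\item Equations with nonlinear dispersion, such as those with $F=\frac12a(u)|\nabla u|^2+F_0(u)$.
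\item The fifth order equation considered in \cite{TXS}, for which $F=\int^{u_{xx}}f$:
\begin{equation}\label{fifth}
u_t+f(u_{xx})_{xxx}=0.
\end{equation}
\end{itemize}

Several stable DG methods are available for equations with high order derivatives. The local DG (LDG) method of Cockburn and Shu \cite{CS} was extended to KdV type equations on general meshes by Yan and Shu \cite{YS}. Cheng and Shu \cite{ChS} introduced the ultraweak DG method. Tao, Xu and Shu \cite{TXS} combined the two in the ultraweak-local (UWLDG) method, which has few auxiliary variables and no penalty. They proved optimal estimates for linear equations of all orders in one dimension and for a linear fourth order equation on Cartesian meshes, and they left nonlinear equations open.

A principal reason for using DG methods is that they work on unstructured meshes. For equations of even order, optimal estimates on such meshes were obtained by Dong and Shu \cite{DS}; see also \cite{CX}. For odd order, the optimal theory is essentially one-dimensional \cite{XS12,Dong,TXS,ZMZW}. The estimate of Xu and Shu \cite{XS07} for the ZK equation is suboptimal even on Cartesian meshes. Huang et al.\ \cite{HLLTC} proved an optimal estimate on rectangles for the simplified linear equation $u_t+u_{xyy}=0$. We know of no optimal $L^2$ estimate on unstructured meshes for a DG discretization of \eqref{pde} with $d\ge2$, even in the linear case. For first order equations, the upwind method has order $k+\frac12$ \cite{JP}, and Peterson \cite{Pet} showed that this loss is real.

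We answer the question of optimal accuracy on unstructured meshes in two parts. The main result, Theorem \ref{main}, gives a penalty-free method of order $k+1$ for \eqref{pde}, for every odd order, every dimension and every nondegenerate nonlinearity. The method differs from UWLDG in two respects. The first order derivative is applied last, so that the scheme dissipates the Hamiltonian, and the fluxes in the ultraweak derivatives are unknowns of degree $k$ on the faces. The second part shows that some change is needed. On triangles, the LDG method for the linear ZK equation has exact worst-case order $k-\frac12$ (Theorem \ref{ldg}), and the UWLDG method loses at least two orders (Theorem \ref{uwldg}).

The proof of the main theorem starts from an energy estimate of order $k+\frac12$ in a discrete $H^m$ norm. This already gives order $k+1$ in $L^2$ for the frequencies above $h^{-1/(2m)}$. The lower frequencies are treated by duality. When the dispersion is nonlinear, our estimate for the dual problem loses derivatives. We compensate for the loss by decomposing the error dyadically in both time and frequency.

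Several ingredients come from earlier work. Hamiltonian Galerkin schemes in one dimension were studied in \cite{Win,LY,ZX,JaP}, and relative energies were used for DG error analysis in \cite{GP}. Our ultraweak derivative is a hybridized mixed derivative \cite{BBF}; for $m=2$ it is close in spirit to the method of Behrens and Guzm\'an \cite{BG}. Comparing a nonlinear scheme with a corrected solution is an idea of Strang \cite{Str}, and negative norm estimates for DG methods are developed in \cite{CLSS}. The meshes in the lower bound for LDG are modeled on those of \cite{Pet}.

Section 2 contains the notations, projections and discrete derivatives. Section 3 presents the scheme for \eqref{pde}, its stability and its error analysis. Section 4 treats even order equations, and Section 5 studies alternating fluxes on triangles. Section 6 concludes.

\section{Notations and projections}

\subsection{Basic notations}

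Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$. We write $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$, $H^s(\Omega)$ and $L^\infty(\Omega)$. The operator $S_\lambda$ is the orthogonal projection onto the Fourier modes $e^{i\kappa\cdot x}$ with $(1+|\kappa|^2)^{1/2}<\lambda$.

All meshes are conforming, simplicial, shape-regular and quasi-uniform. They have elements $K$, faces $e$, unit normals $\bn$ and size $h$. The positive constants $c$ and $C$ depend on the mesh only through its shape-regularity and quasi-uniformity constants. Let $V_h$ be the space of discontinuous piecewise $\cP^k$ functions, and let $P$ be the $L^2$ projection onto it. We always assume
\begin{equation}\label{kmin}
k\ge\max(1,m-1).
\end{equation}

Put $\pb=\beta\cdot\nabla$. On a face, $v^-$ is the upwind trace with respect to $\beta$, $v^+$ is the other trace, and $\jump v=v^+-v^-$. The upwind form is
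\begin{equation}\label{B}
\begin{aligned}
B(v,p)&=-\sum_K(v,\pb p)_K-\sum_e\int_e|\beta\cdot\bn|\,v^-\jump p\\
&=\sum_K(\pb v,p)_K+\sum_e\int_e|\beta\cdot\bn|\,\jump v\,p^+ .
\end{aligned}
\end{equation}
It satisfies $B(p,p)=\frac12|p|_J^2$, where $|p|_J^2=\sum_e\int_e|\beta\cdot\bn|\jump p^2$. If $\phi$ is smooth and $p\in V_h$, then $\phi-P\phi$ is orthogonal to $\pb p$ on each element. The two expressions in \eqref{B} and the trace estimate for $\phi-P\phi$ therefore give
\begin{equation}\label{Bcons}
\begin{gathered}
|B(P\phi,p)-(\pb\phi,p)|+|B(p,P\phi)+(p,\pb\phi)|\le Ch^{k+\frac12}\|\phi\|_{k+1}|p|_J,\\
|P\phi|_J\le Ch^{k+\frac12}\|\phi\|_{k+1}.
\end{gathered}
\end{equation}

\subsection{Projections}

Let $\mathbb T_j=(\mathbb R^d)^{\otimes j}$, with no symmetry imposed. Both $\dv Q$ and $Q\bn$ contract the last index of $Q$. Set $\Sigma^0(K)=\cP^k(K)$ and
\[
\Sigma^j(K)=\{Q\in\cP^{k+j}(K;\mathbb T_j):\ Q\bn\text{ has degree}\le k\text{ on each face},\ \dv Q\in\Sigma^{j-1}(K)\}.
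\]
Thus $\Sigma^j(K)$ is $\cP^k(K;\mathbb T_j)$ enriched by fields with zero normal trace. The space $\Sigma_h^j$ consists of the fields $Q$ that belong to $\Sigma^j(K)$ on each element and for which $(\dv^iQ)\bn$ is continuous across faces for $0\le i<j$. We have $\Sigma^0_h=V_h$, and $\dv\Sigma^j_h\subset\Sigma_h^{j-1}$ in the sense of distributions.

\begin{lemma}\label{proj}
For $0\le j\le m$ there is a linear map $\Pi_j:H^j(\Omega;\mathbb T_j)\to\Sigma_h^j$ such that
\[
\dv^j\Pi_jW=P\dv^jW,\qquad \|W-\Pi_jW\|\le Ch^s\|W\|_s\quad(s=j,\dots,k+1).
\]
\end{lemma}

\begin{proof}
We use induction on $j$ and prove in addition that $W-\Pi_jW$ is orthogonal to $\cP^{k-j}$ on each element. Take $\Pi_0=P$.

For $j\ge1$, let $I_h$ be the Raviart--Thomas interpolant of index $k$, acting on the last index \cite{BBF}. It has degree $k+1$ and continuous normal traces of degree $k$. It satisfies $\dv I_h=P\dv$, preserves moments of degree $k-1$, and has error at most $Ch^s\|W\|_s$ for $1\le s\le k+1$.

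The function $g=(\Pi_{j-1}-P)\dv W$ has degree at most $k+j-1$ on $K$ and is orthogonal to $\cP^{k-j+1}(K)$. By \eqref{kmin} it has mean zero on $K$. Let $x_K$ be the barycenter and put $Z^l=\{z\in(\cP^l)^d:z\cdot(x-x_K)=0\}$, so that $(\cP^l)^d=\nabla\cP^{l+1}\oplus Z^l$. The Brezzi--Douglas--Marini degrees of freedom of a vector field of degree $k+j$ are its normal traces and its moments against $\nabla\cP^{k+j-1}\oplus Z^{k+j-1}$ \cite{AFW,BBF}. Row by row, we can therefore define $b$ of degree $k+j$ by
\[
b\bn=0\text{ on }\partial K,\qquad (b,\nabla q)_K=-(g,q)_K\quad(q\in\cP^{k+j-1}),\qquad b\perp Z^{k+j-1}.
\]
Then $\dv b=g$, $b\perp(\cP^{k-j})^d$, and $\|b\|_K\le Ch\|g\|_K$ by scaling. Set $\Pi_jW=I_hW+b$. Since $\dv\Pi_jW=\Pi_{j-1}\dv W$, we have $\Pi_jW\in\Sigma_h^j$ and the commuting relation holds. The error bound follows from $\|g\|\le Ch^{s-1}\|W\|_s$.
\end{proof}

\subsection{Ultraweak derivatives}

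For $v\in V_h$, define $G_jv\in\Sigma_h^j$ by
\begin{equation}\label{G}
(G_jv,Q)=(-1)^j(v,\dv^jQ)\qquad\forall Q\in\Sigma_h^j.
\end{equation}
If the continuity constraints are enforced by Lagrange multipliers, this becomes the ultraweak DG formula
\begin{equation}\label{hybrid}
(G_jv,Q)_K=(-1)^j(v,\dv^jQ)_K+\sum_{i=0}^{j-1}(-1)^i\big\langle\widehat{\nabla^{j-1-i}v},(\dv^iQ)\bn\big\rangle_{\partial K}
\end{equation}
for $Q\in\Sigma^j(K)$. The numerical fluxes are single-valued polynomials of degree $k$ on the faces, chosen so that $G_jv\in\Sigma_h^j$.

We write $\bD\phi=(\phi,\nabla\phi,\dots,\nabla^m\phi)$, $\bG v=(v,G_1v,\dots,G_mv)$ and $\en v=\|\bG v\|$. For $W=(W_0,\dots,W_m)$, put $\bD^*W=\sum_j(-1)^j\dv^jW_j$ and $\bPi W=(\Pi_jW_j)_j$. By \eqref{G}, $G_jP\phi$ is the $L^2$ projection of $\nabla^j\phi$ onto $\Sigma_h^j$. Together with Lemma \ref{proj}, this gives
\begin{gather}
\|G_jP\phi\|\le\|\nabla^j\phi\|,\qquad \|\bG P\phi-\bD\phi\|\le Ch^{k+1}\|\phi\|_{k+1+m},\label{Gcons}\\
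(\bD^*W,q)=(\bPi W,\bG q)\qquad\forall q\in V_h.\label{adj}
\end{gather}
The next lemma shows that $\en\cdot$ behaves like the $H^m$ norm, although it contains no penalty.

\begin{lemma}\label{lift}
For all $v\in V_h$ and $\lambda\ge1$,
\begin{align}
\|(I-S_\lambda)v\|&\le C(\lambda^{-m}+h)\en v,\label{high}\\
\|v\|_\infty&\le Ch^{-\frac12}\en v\qquad\text{if }d\le3.\label{sob}
\end{align}
For each $\varepsilon>0$ there is an $N$ such that, for all small $h$,
\begin{equation}\label{ehr}
\sum_{j<m}\|G_jv\|\le\varepsilon\en v+C_\varepsilon\|S_Nv\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $q\in V_h$ have mean $\bar q$. Testing $q$ against its product with the $m$-th power of the element bubbles gives $\|q\|\le Ch^{-m}\|q\|_{-m}$. The field $W=\nabla^m\Delta^{-m}(q-\bar q)$ therefore satisfies
\[
\dv^m\Pi_mW=q-\bar q,\qquad \|\Pi_mW\|\le\|W\|+Ch^m\|W\|_m\le C\|q\|_{-m}.
\]
Hence $(v,q)=(v,\bar q)+(-1)^m(G_mv,\Pi_mW)\le C\en v\,\|q\|_{-m}$. By the Hahn--Banach theorem there is a $\tilde v\in H^m$ with
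\[
P\tilde v=v,\qquad \|\tilde v\|_m\le C\en v,\qquad\text{and so}\quad\|\tilde v-v\|\le Ch\en v.
\]
This proves \eqref{high}. For $d\le3$ we have $\|v\|_\infty\le Ch^{-d/6}\|\tilde v\|_{L^6}\le Ch^{-1/2}\|\tilde v\|_1$, which is \eqref{sob}. Finally, for $j<m$, \eqref{Gcons} gives
\[
\|G_jv\|\le C\|\tilde v\|_{m-1}\le CN^{-1}\en v+CN^{m-1}\big(\|S_Nv\|+h\en v\big).
\]
Choosing $N$ large and then $h$ small proves \eqref{ehr}.
\end{proof}

\section{The odd order problem}

We consider \eqref{pde}, that is, $u_t+\pb w=0$ with $w=\bD^*F'(\bD u)$. Let $u$ be a smooth solution on $\Omega\times[0,T]$. We assume that the dispersion is nondegenerate along this solution:
\begin{equation}\label{ell}
\frac{\partial^2F}{\partial Y_m^2}(\bD u)\,Q\cdot Q\ge c_0|Q|^2\qquad\forall Q\in\mathbb T_m,
\end{equation}
with $c_0>0$. No convexity in the other variables is needed. The opposite sign is covered by changing $(F,\beta)$ to $(-F,-\beta)$.

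\subsection{The numerical scheme}

The scheme determines $u_h,w_h\in V_h$ from $u_h(0)=Pu(0)$ and
\begin{align}
((u_h)_t,p)+B(w_h,p)&=0&&\forall p\in V_h,\label{s1}\\
(w_h,q)&=(F'(\bG u_h),\bG q)&&\forall q\in V_h.\label{s2}
\end{align}

\begin{remark}
Only the derivatives $G_ju_h$ that occur in $F$ are computed. For \eqref{zk} and \eqref{fifth} there is just one. The proofs remain valid if $\Sigma_h^j$ is replaced by any subspace that contains the range of $\Pi_j$. In particular, for the ZK equation one can use the Raviart--Thomas space of index $k$. Unlike alternating fluxes, the fluxes in \eqref{hybrid} are implicit, and computing them requires a sparse linear solve on the faces.
\end{remark}

\subsection{Stability analysis}

\begin{thm}\label{stab}
\textbf{(Stability)} A solution of \eqref{s1}--\eqref{s2} conserves $\int_\Omega u_h\,dx$ and satisfies
\[
\frac d{dt}\int_\Omega F(\bG u_h)\,dx+\frac12|w_h|_J^2=0.
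\]
\end{thm}

\begin{proof}
Take $p=1$ for the first statement. For the second, take $p=w_h$ and $q=(u_h)_t$.
\end{proof}

\subsection{Error estimates}

We call the equation \emph{semilinear} if $F$ is the sum of a smooth function $F_0(Y_0)$ and a quadratic form in $(Y_1,\dots,Y_m)$.

\begin{thm}\label{main}
\textbf{(Error estimates)} Let $u$ be a smooth solution of \eqref{pde} that satisfies \eqref{ell}. Assume one of the following:
\begin{itemize}
\item[(A)] the equation is semilinear, $d\le3$, and $k\ge\max(1,m-1)$;
\item[(B)] $F$ and $d$ are arbitrary, and $k\ge\max\big(m+1,\frac{d+1}2\big)$.
\end{itemize}
Then, for all sufficiently small $h$, the solution of \eqref{s1}--\eqref{s2} exists on $[0,T]$ and
\begin{equation}\label{est}
\max_{0\le t\le T}\Big(\|u-u_h\|+h^{\frac12}\sum_{j=1}^m\|\nabla^ju-G_ju_h\|\Big)\le Ch^{k+1}.
\end{equation}
The constant depends on $u$, $F$, $\beta$, $k$, $T$ and the two mesh constants.
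\end{thm}

\subsection{Proof of the error estimates}

We first prove an energy estimate. We then define a corrector that absorbs the truncation error of the upwind flux, and bound it in $L^2$ by duality. The nonlinear scheme is compared with the corrected solution at the end. Throughout, $h$ is small.

\begin{lemma}\label{energy}
Let $\xi,\omega\in C^1([0,t_1];V_h)$, with $t_1\le T$ and $\xi(0)=0$, satisfy
\[
(\xi_t,p)+B(\omega,p)=\mathcal L(p),\qquad(\omega,q)=(\Phi_Y(x,t,\bG\xi)+R,\bG q)\qquad\forall p,q\in V_h,
\]
where $|\mathcal L(p)|\le\rho(t)|p|_J$. Suppose that $\Phi(x,t,Y)$ is $C^1$ in $(t,Y)$, that $\Phi(x,t,0)=0$, and that at $Y=\bG\xi(x,t)$
\begin{equation}\label{Phi}
\Phi\ge c|Y_m|^2-C\sum_{j<m}|Y_j|^2,\qquad|\Phi_Y|\le C|Y|,\qquad|\Phi_t|\le C|Y|^2.
\end{equation}
Then
\[
\en{\xi(t)}^2+\int_0^t|\omega|_J^2\le C\mathcal R(t),\qquad \mathcal R(t):=\|R(0)\|^2+\int_0^t(\rho^2+\|R_t\|^2).
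\]
\end{lemma}

\begin{proof}
The choices $p=\omega$ and $q=\xi_t$ give
\[
\frac d{dt}\Big(\int_\Omega\Phi+(R,\bG\xi)\Big)+\frac12|\omega|_J^2=\mathcal L(\omega)+\int_\Omega\Phi_t+(R_t,\bG\xi).
\]
Integrate in time and use \eqref{Phi}, \eqref{ehr} and $\|R(t)\|^2\le C\mathcal R(t)$. For a fixed $N$, we obtain
\begin{equation}\label{e1}
\en\xi^2+\int_0^t|\omega|_J^2\le C\Big(\mathcal R+\|S_N\xi\|^2+\int_0^t\en\xi^2\Big).
\end{equation}
Put $\phi=S_N\xi$. Each Sobolev norm of $\phi$ is bounded by $C\|\phi\|\le C\en\xi$. Taking $q=P\pb\phi$ and using \eqref{Gcons} gives $|(\omega,\pb\phi)|\le C(\en\xi+\|R\|)\en\xi$. With $p=P\phi$ and \eqref{Bcons}, it follows that
\[
\frac12\frac d{dt}\|\phi\|^2=\mathcal L(P\phi)-B(\omega,P\phi)\le C\big(\rho+|\omega|_J+\en\xi+\|R\|\big)\en\xi.
\]
Thus $\|\phi\|^2\le\varepsilon\int_0^t|\omega|_J^2+C_\varepsilon(\mathcal R+\int_0^t\en\xi^2)$. Insert this in \eqref{e1} with $\varepsilon$ small and apply Gronwall's inequality.
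\end{proof}

We now define the corrector. Let $A=F''(\bD u)$ and $\cM=\bD^*A\bD$. By \eqref{ell}, $\cM(t)$ is a symmetric, strongly elliptic operator of order $2m$. Define
\begin{equation}\label{r}
r(p)=(\pb w,p)-B(Pw,p),\qquad\text{so that}\qquad(Pu_t,p)+B(Pw,p)=-r(p).
\end{equation}
By \eqref{Bcons}, $|\partial_t^jr(p)|\le C_jh^{k+\frac12}|p|_J$ for every $j$.

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $\delta$ range over the numbers $h,2h,4h,\dots$ that do not exceed $T$. The function $\theta_\delta(t)=\chi(t/\delta)-\chi(t/(2\delta))$ is supported in $[\delta,4\delta]$, and $\sum_\delta\theta_\delta(t)=\chi(t/h)$ on $[0,T]$. Let $\zeta^\delta,\varpi^\delta\in V_h$ solve the linear problem
\begin{equation}\label{corr}
(\zeta_t^\delta,p)+B(\varpi^\delta,p)=\theta_\delta\,r(p),\qquad(\varpi^\delta,q)=(A\bG\zeta^\delta,\bG q)\qquad\forall p,q\in V_h,
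\end{equation}
with $\zeta^\delta=0$ for $t\le0$. These functions are smooth in $t\in(-\infty,T]$. Put $\zeta=\sum_\delta\zeta^\delta$ and $\varpi=\sum_\delta\varpi^\delta$.

\begin{lemma}\label{correnergy}
For every $j\ge0$,
\begin{equation}\label{zd}
\en{\partial_t^j\zeta^\delta}\le C_jh^{k+\frac12}\delta^{\frac12-j},\qquad\int_0^T|\varpi^\delta|_J^2\le Ch^{2k+1}\delta.
\end{equation}
Consequently,
\begin{equation}\label{z}
\en\zeta\le Ch^{k+\frac12},\qquad\en{\zeta_t}\le Ch^k.
\end{equation}
\end{lemma}

\begin{proof}
Differentiate \eqref{corr} $j$ times in $t$. Lemma \ref{energy} applies to $\partial_t^j\zeta^\delta$ with
\[
\Phi=\tfrac12AY\cdot Y,\qquad R=\sum_{i<j}\binom ji(\partial_t^{j-i}A)\,\bG\partial_t^i\zeta^\delta,\qquad\int_0^T\rho^2\le Ch^{2k+1}\delta^{1-2j}.
\]
Here $R(0)=0$ and $\|R_t\|\le C\sum_{i\le j}\en{\partial_t^i\zeta^\delta}$. Induction on $j$ and Gronwall's inequality give \eqref{zd}. Summing the geometric series in $\delta$ gives \eqref{z}.
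\end{proof}

To gain half an order in $L^2$, fix $t_*\in(0,T]$ and consider the dual problem
\begin{equation}\label{dual}
\psi_t+\cM\pb\psi=g\quad\text{on }\Omega\times[0,t_*],\qquad\psi(t_*)=\psi_*.
\end{equation}
The data $\psi_*$ and $g$ are smooth, and $g$ vanishes near $t=t_*$. Below, $\partial^\alpha$ denotes a derivative in space and time, and all constants are independent of $t_*$.

\begin{lemma}\label{reg}
Problem \eqref{dual} has a smooth solution, and for every $j\ge0$
\begin{equation}\label{reg1}
\max_t\sum_{|\alpha|\le j}\|\partial^\alpha\psi\|_{-m}\le C_j\Big(\|\psi_*\|_{nj-m}+\sum_{|\alpha|\le j}\int_0^{t_*}\|\partial^\alpha g\|_{-m}\Big).
\end{equation}
If the equation is semilinear and $\psi_*=0$, then for integers $s\ge0$
\begin{equation}\label{reg2}
\max_t\|\psi\|_s\le C_s\int_0^{t_*}\|g\|_s,\qquad\max_t\|\psi_t\|_s\le C_s\int_0^{t_*}\big(\|g_t\|_s+\|g\|_{s+1}\big).
\end{equation}
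\end{lemma}

\begin{proof}
Choose $c_1$ so that $\cM+c_1$ is coercive on $H^m$, uniformly in $t$. Put $\cK=(\cM+c_1)^{-1}$ and $\partial_*=\partial_t-c_1\pb$. The quantity $(\cK y,y)$ is equivalent to $\|y\|_{-m}^2$, and \eqref{dual} reads
\begin{equation}\label{dual2}
\cK\partial_*\psi+\pb\psi=\cK g.
\end{equation}
For any first derivative $\partial$ in space or time, $[\partial,\cK]=-\cK\bD^*(\partial A)\bD\cK$. Hence all iterated commutators of $\cK$ with derivatives are bounded from $H^{-m}$ to $H^m$. For a smooth solution, $y=\partial^\alpha\psi$ therefore satisfies
\[
\cK\partial_*y+\pb y=f_\alpha,\qquad\|f_\alpha\|_m\le C\sum_{|\alpha'|\le|\alpha|}\big(\|\partial^{\alpha'}\psi\|_{-m}+\|\partial^{\alpha'}g\|_{-m}\big).
\]
It follows that $\frac d{dt}(\cK y,y)=2(f_\alpha,y)+([\partial_*,\cK]y,y)$. At $t=t_*$, equation \eqref{dual} gives $\|\partial^\alpha\psi\|_{-m}\le C\|\psi_*\|_{n|\alpha|-m}$. Summing over $|\alpha|\le j$ and applying Gronwall's inequality proves \eqref{reg1}.

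For existence, use Borel's lemma to subtract a smooth function whose Taylor series at $t_*$ is the one dictated by \eqref{dual}. This reduces the problem to $\psi_*=0$ and a source that vanishes to infinite order at $t_*$. The Galerkin equations $S_N\cK\partial_*\psi_N+\pb\psi_N=S_N\cK g$, with $\psi_N=S_N\psi_N$ and $\psi_N(t_*)=0$, form a linear system of ordinary differential equations. Its solution also vanishes to infinite order at $t_*$. Since $S_N$ commutes with derivatives, the estimates above hold for $\psi_N$ uniformly in $N$. A subsequence converges to a smooth solution.

In the semilinear case, $\cM=\cM_0+F_0''(u)$, where $\cM_0$ is symmetric and has constant coefficients. Then $\cM_0\pb$ is skew-symmetric in every $H^s$, and the usual energy estimate for transport equations gives the first bound in \eqref{reg2}. The second follows by differentiating \eqref{dual} in $t$.
\end{proof}

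\begin{lemma}\label{duality}
For the solution of \eqref{dual},
\[
\Big|(\zeta^\delta(t_*),\psi_*)-\int_0^{t_*}(\zeta^\delta,g)\,dt\Big|\le Ch^{k+\frac12}\delta^{\frac12}\,\mathcal E,
\]
where $\mathcal E=\max_t\big(h^{k+\frac12}\|\psi\|_{k+1}+h^{k+1}\|\psi_t-g\|_{k+1-m}\big)$.
\end{lemma}

\begin{proof}
Take $p=P\psi$ and $q=P\pb\psi$ in \eqref{corr}, and apply \eqref{adj} to $(\zeta^\delta,\cM\pb\psi)$. This gives
\begin{align*}
\frac d{dt}(\zeta^\delta,\psi)-(\zeta^\delta,g)={}&\theta_\delta\,r(P\psi)-\big[B(\varpi^\delta,P\psi)+(\varpi^\delta,\pb\psi)\big]\\
&+\big(\bG\zeta^\delta,\,A\bG P\pb\psi-\bPi(A\bD\pb\psi)\big).
\end{align*}
By \eqref{Bcons}, \eqref{Gcons} and Lemma \ref{proj}, the right side is bounded in absolute value by
\[
C\big(|\theta_\delta|h^{k+\frac12}+|\varpi^\delta|_J\big)h^{k+\frac12}\|\psi\|_{k+1}+Ch^{k+1}\en{\zeta^\delta}\,\|\pb\psi\|_{k+1+m}.
\]
Elliptic regularity for $\cM$ gives $\|\pb\psi\|_{k+1+m}\le C(\|\psi_t-g\|_{k+1-m}+\|\psi\|_1)$. Integrate in time and use \eqref{zd}.
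\end{proof}

\begin{lemma}\label{key}
In both cases (A) and (B), $\max_{0\le t\le T}\|\zeta\|\le Ch^{k+1}$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the power of two with $h^{-1/(2m)}\le\Lambda<2h^{-1/(2m)}$. By \eqref{high} and \eqref{z}, $\|(I-S_\Lambda)\zeta\|\le Ch^{k+1}$. It remains to bound $S_\Lambda\zeta(t_*)$.

Fix $\sigma\in C_c^\infty(0,1)$ with $\int\sigma=1$ and $\int s\,\sigma(s)\,ds=0$. For a trigonometric polynomial $\phi$ with $\|\phi\|=1$, put
\[
g_\epsilon(x,t)=\epsilon^{-1}\sigma\big((t_*-t)/\epsilon\big)\,\phi(x).
\]

\emph{Case (A).} Let $\phi=S_\Lambda\phi$, and solve \eqref{dual} with $\psi_*=0$ and $g=g_h$. By \eqref{reg2},
\[
\mathcal E\le C\big(h^{k+\frac12}\Lambda^{k+1}+h^k\Lambda^{k+1-m}\big)\le Ch^{k+\frac12}\Lambda^{k+1}\le Ch^{\frac k2}\le Ch^{\frac12}.
\]
Summing Lemma \ref{duality} over $\delta$ gives $|\int_0^{t_*}(\zeta,g_h)\,dt|\le Ch^{k+1}$. This integral differs from $(\zeta(t_*),\phi)$ by at most $Ch\max_t\|\zeta_t\|\le Ch^{k+1}$, which proves the claim.

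\emph{Case (B).} Put $l=k+1+m$ and define $\mu_*$ by $h^{k+\frac12}\mu_*^{\,l}=1$. Let $\lambda\in\{1,2,4,\dots,\Lambda/2\}$ and $\phi=(S_{2\lambda}-S_\lambda)\phi$. Write
\[
X=|(\zeta^\delta(t_*),\phi)|,\qquad X_0=h^{k+\frac12}\delta^{\frac12}\lambda^{-m},\qquad\nu=\max(\lambda,\delta^{-1}).
\]
We bound $X$ in three ways.

First, since $h\le\lambda^{-m}$, \eqref{high} and \eqref{zd} give
\begin{equation}\label{triv}
|(\partial_t^j\zeta^\delta,\phi)|\le C_jX_0\,\delta^{-j}.
\end{equation}
In particular, $X\le CX_0$.

Second, take $\psi_*=\phi$ and $g=0$. The estimate \eqref{reg1} with $j=l$ controls both $\|\psi\|_{k+1}$ and $\|\psi_t\|_{k+1-m}$, so $\mathcal E\le Ch^{k+\frac12}\lambda^{nl-m}$. Lemma \ref{duality} gives $X\le CX_0(\lambda^n/\mu_*)^l$.

Third, suppose that $\nu\le\mu_*$. Take $\psi_*=0$ and $g=g_\epsilon$ with $\epsilon=(\nu\mu_*)^{-1/2}$. Since $\lambda\le\epsilon^{-1}$, \eqref{reg1} gives $\mathcal E\le Ch^{k+\frac12}\lambda^{-m}\epsilon^{-l}$. By Taylor's formula and \eqref{triv} with $j=2$, the integral $\int_0^{t_*}(\zeta^\delta,g_\epsilon)\,dt$ differs from $(\zeta^\delta(t_*),\phi)$ by at most $CX_0(\epsilon/\delta)^2$. Lemma \ref{duality} now gives
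\[
X\le CX_0\big((\epsilon\nu)^2+(\epsilon\mu_*)^{-l}\big)\le CX_0\,\nu/\mu_*.
\]

Put $\mu=\min(\lambda^n,\nu)$ and $\gamma=\frac12+\frac mn<1$. The three bounds together yield
\[
X\le CX_0\min(1,\mu/\mu_*)\le CX_0(\mu/\mu_*)^\gamma.
\]
If $\nu=\lambda$, then $\mu^\gamma\le\lambda^m$. If $\nu=\delta^{-1}$, then $\mu^\gamma=\mu^{1/2}\mu^{m/n}\le\delta^{-1/2}\lambda^m$. In either case $X\le Ch^{k+\frac12}\mu_*^{-\gamma}$. There are $O(|\log h|^2)$ pairs $(\delta,\lambda)$, and $S_1=0$, so
\[
\|S_\Lambda\zeta(t_*)\|\le C|\log h|^2\,h^{k+\frac12}\,h^{\gamma(k+\frac12)/l}.
\]
The inequality $\gamma(k+\frac12)/l>\frac12$ is equivalent to $k>m+\frac12+\frac1{4m}$. It holds because $k\ge m+1$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Put
\[
\xi=u_h-Pu-\zeta,\qquad\omega=w_h-Pw-\varpi,\qquad U=\bG(Pu+\zeta),\qquad\Theta=U-\bD u.
\]
Then $\xi(0)=0$. Subtract \eqref{r} and \eqref{corr} from the scheme, and note that $(Pw,q)=(\bPi F'(\bD u),\bG q)$ by \eqref{adj}. We obtain the equations of Lemma \ref{energy} with
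\begin{align*}
\mathcal L&=(1-\chi(t/h))\,r,\qquad\Phi(Y)=F(U+Y)-F(U)-F'(U)\cdot Y,\\
R&=(I-\bPi)F'(\bD u)+A(\bG Pu-\bD u)+\mathcal N,\\
\mathcal N&=F'(\bD u+\Theta)-F'(\bD u)-A\Theta.
\end{align*}
The functional $\mathcal L$ vanishes for $t\ge2h$, so $\int_0^T\rho^2\le Ch^{2k+2}$. The first two terms of $R$, and their time derivatives, are $O(h^{k+1})$ in $L^2$.

Consider case (B). We use \eqref{Gcons}, \eqref{z} and the inverse inequality, applied to the difference between $U$ and the elementwise $\cP^k$ projection of $\bD u$. They give
\begin{equation}\label{Theta}
\|\Theta\|\le Ch^{k+\frac12},\qquad\|\Theta\|_\infty+\|\Theta_t\|_\infty\le Ch^{k-\frac d2}\le Ch^{\frac12}.
\end{equation}
By Taylor's formula, $|\mathcal N|+|\mathcal N_t|\le C|\Theta|(|\Theta|+|\Theta_t|)$. Hence $\|R\|+\|R_t\|\le Ch^{k+1}$.

Let $[0,t_1]$ be any interval on which $u_h$ exists and $\|\bG\xi\|_\infty\le h^{1/2}$. We have
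\begin{gather*}
\Phi=\int_0^1(1-s)F''(U+sY)Y\cdot Y\,ds,\\
\Phi_t=\big(F'(U+Y)-F'(U)-F''(U)Y\big)\cdot U_t.
\end{gather*}
So \eqref{ell} and \eqref{Theta} imply \eqref{Phi} on this interval. Lemma \ref{energy} gives
\begin{equation}\label{xi}
\en\xi\le Ch^{k+1}\qquad\text{on }[0,t_1],
\end{equation}
with $C$ independent of $t_1$. It follows that $\|\bG\xi\|_\infty\le Ch^{k+1-d/2}\le Ch^{3/2}$. For small $h$ this improves the assumed bound. By continuation, $u_h$ exists and \eqref{xi} holds on all of $[0,T]$.

In case (A), the quadratic part of $F$ does not contribute to $\mathcal N$ or $\Phi_t$, and its Hessian is constant. Pointwise bounds are therefore needed only for $\Theta_0=Pu+\zeta-u$, for $(\Theta_0)_t$ and for $\xi$. By \eqref{sob} and \eqref{z},
\[
\|\Theta_0\|_\infty+\|(\Theta_0)_t\|_\infty\le Ch^{k-\frac12}\le Ch^{\frac12}.
\]
The same argument gives \eqref{xi} under the assumption $\|\xi\|_\infty\le h^{1/2}$, which \eqref{sob} then improves to $Ch^{3/2}$.

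Finally, $u-u_h=(u-Pu)-\zeta-\xi$ and $\bD u-\bG u_h=-\Theta-\bG\xi$. Estimate \eqref{est} follows from Lemma \ref{key}, \eqref{Gcons}, \eqref{z} and \eqref{xi}.
\end{proof}

\section{Extension to even order equations}

The same derivatives apply to
\begin{equation}\label{even}
u_t+(-1)^m\dv^m\big(a(u)\nabla^mu\big)=0,
\end{equation}
where $a$ is smooth and positive. For $d=1$ and $m=2$ this is the nondegenerate case of the fourth order model in \cite{TXS}. The scheme is
\[
((u_h)_t,p)+(a(u_h)G_mu_h,G_mp)=0\quad\forall p\in V_h,\qquad u_h(0)=Pu(0).
\]
No corrector is needed here.

\begin{thm}
The norm $\|u_h\|$ is nonincreasing. If $u$ is a smooth solution of \eqref{even}, \eqref{kmin} holds and $k+1>d/2$, then for small $h$
\[
\max_{0\le t\le T}\|u-u_h\|^2+\int_0^T\|\nabla^mu-G_mu_h\|^2\,dt\le Ch^{2k+2}.
\]
\end{thm}

\begin{proof}
Stability follows from $p=u_h$. By \eqref{adj}, $\xi=u_h-Pu$ satisfies
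\[
(\xi_t,p)+(a(u_h)G_m\xi,G_mp)=(R,G_mp),\qquad R=\Pi_m(a(u)\nabla^mu)-a(u_h)G_mPu.
\]
As long as $\|\xi\|_\infty\le1$, we have $a(u_h)\ge c$, and $\|R\|\le C(h^{k+1}+\|\xi\|)$ by Lemma \ref{proj} and \eqref{Gcons}. Taking $p=\xi$ and applying Gronwall's inequality gives the estimate. Then $\|\xi\|_\infty\le Ch^{k+1-d/2}<1$, so the estimate extends to $[0,T]$.
\end{proof}

\section{Alternating fluxes on triangular meshes}

In this section $d=2$, the coordinates are $(x,y)$, and $\beta=(1,0)$. Alternating fluxes are defined in the usual way by a fixed vector $\mathbf a\neq0$. We say that a triangle \emph{owns} an edge if its outward normal there satisfies $\mathbf a\cdot\bn>0$. Ties are broken by a second fixed vector, not parallel to $\mathbf a$. Each edge has one owner and each triangle owns one or two edges. On a torus, exactly half of the triangles therefore own two edges.

\subsection{The LDG method}

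Consider the linear ZK equation $u_t-\Delta u_x=0$, written as $q=\nabla u$, $s=q_x$, $u_t=\dv s$. The LDG method \cite{YS} takes $\widehat u$ from the owner, $\widehat s$ from the other side, and $\widehat q=q^-$. Define $\nabla_h:V_h\to V_h^2$ by
\[
(\nabla_hv,Q)_K=-(v,\dv Q)_K+\langle\widehat v,Q\cdot\bn\rangle_{\partial K}\qquad\forall Q\in\cP^k(K)^2.
\]
With $B$ acting componentwise, the scheme is
\begin{equation}\label{LDG}
((u_h)_t,p)+B(\nabla_hu_h,\nabla_hp)=0\qquad\forall p\in V_h.
\end{equation}
We shall use repeatedly that
\begin{equation}\label{conf}
(\nabla_hv,Q)=-(v,\dv Q)\quad\text{if }Q\in V_h^2\text{ has continuous normal components}.
\end{equation}

\begin{thm}\label{ldg}
Let $k\ge1$, $T>0$ and $E=\max_{0\le t\le T}\|u-u_h\|$.
\begin{itemize}
\item[(i)] If $u$ is smooth and $u_h(0)=Pu(0)$, then $E\le Ch^{k-\frac12}$.
\item[(ii)] For the solution $u=\sin y$, there is a shape-regular, quasi-uniform sequence of triangulations with $h\to0$ on which $E\ge ch^{k-\frac12}$ for every choice of $u_h(0)$.
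\end{itemize}
\end{thm}

Both parts use the following projection $\pi$. On each triangle, select two edges that include the owned ones. Require $\pi\phi-\phi$ to be orthogonal to $\cP^{k-2}(K)$, to be orthogonal to $\cP^{k-1}(e)$ on both selected edges, and to vanish at their common vertex. These are $\dim\cP^k$ conditions. If the data are zero, both traces are multiples of a Legendre polynomial and vanish at an endpoint, so they are zero. Then $\pi\phi=\lambda_1\lambda_2z$, with barycentric coordinates $\lambda_1,\lambda_2$ and $z\in\cP^{k-2}$, and testing with $z$ gives $\pi\phi=0$. Thus $\pi$ is well defined. For smooth $\phi$ it satisfies $\|\pi\phi-\phi\|_\infty\le Ch^{k+1}$ and
\begin{equation}\label{pi}
\nabla_h\pi\phi-\nabla\phi\perp\cP^{k-1}(K)^2,\qquad\|\nabla_h\pi\phi-\nabla\phi\|_\infty\le Ch^k.
\end{equation}

For the lower bound we need a rigidity property. Cut the unit squares of the plane by parallel diagonals, and raise each vertex with odd abscissa by $\frac13$. The resulting mesh $\mathcal T_*$ has periods $(2,0)$ and $(0,1)$, and it has no horizontal edge.

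\begin{lemma}\label{rigid}
Let $v$ be piecewise $\cP^k$ on $\mathcal T_*$ and $2$-periodic in $x$. Suppose that $q=\nabla_hv$ is continuous and that $B(q,\nabla_hp)=0$ for every compactly supported piecewise $\cP^k$ function $p$. Then $q$ is a polynomial in $y$ of degree at most $k-1$.
\end{lemma}

\begin{proof}
Take $p=\pi\phi$ with $\phi\in C_c^\infty$. Since $q_x$ is piecewise $\cP^{k-1}$, \eqref{B} and \eqref{pi} give $(q_x,\nabla\phi)=0$. Hence $\dv q$ depends only on $y$. Adjacent triangles have overlapping ranges of $y$, so $\dv q$ is a single polynomial, of degree at most $k-1$.

Next let $\omega=\rot q=\partial_xq_2-\partial_yq_1$. Taking $Q=(s_y,-s_x)$ in \eqref{conf} shows that
\begin{equation}\label{rot}
(\omega,s)=0
\end{equation}
for every continuous, compactly supported, piecewise $\cP^{k+1}$ function $s$. Let $K$ and $K'$ share an edge, let $\lambda_1,\lambda_2$ be the barycentric coordinates in $K$ of its endpoints, and let $\tau:K\to K'$ be the affine bijection that fixes the edge pointwise. For $z\in\cP^{k-1}$, take $s=\lambda_1\lambda_2z$ on $K$, $s=(\lambda_1\lambda_2z)\circ\tau^{-1}$ on $K'$, and $s=0$ elsewhere. Since $\omega$ is piecewise $\cP^{k-1}$, \eqref{rot} yields
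\[
|K|\,\omega|_K=-|K'|\,\omega|_{K'}\circ\tau.
\]
A function obeying these relations is determined by its restriction to one triangle. Moreover, when written in barycentric coordinates, $|K|\,\omega|_K$ is one of at most twelve polynomials. Two of the translates $\omega(x,y+j)$, $j\in\mathbb Z$, must therefore coincide. So $\omega$ has an integer period $j_0$ in $y$.

The field $q(x,y+j_0)-q(x,y)$ has zero rotation and polynomial divergence. It is smooth by elliptic regularity, hence a single polynomial, and it is periodic in $x$. We can thus write $q=\bar q(y)+q^\circ$, where $\bar q$ is a polynomial and $q^\circ$ is doubly periodic with mean zero.

By periodization, \eqref{rot} holds on a period cell for doubly periodic $s$. In particular, $\omega$ has mean zero. The functions
\[
\dv q^\circ=\dv q-\bar q_2',\qquad\bar q_1'=\rot q^\circ-\omega
\]
are periodic polynomials with mean zero, so both vanish. Hence $\bar q_1$ is constant and $\deg\bar q_2\le k$. It also follows that $q^\circ=(s_y,-s_x)$ for a doubly periodic, continuous, piecewise $\cP^{k+1}$ function $s$. On a period cell, $\|q^\circ\|^2=(\omega,s)=0$. Thus $q=\bar q$.

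Finally, take a triangle $K$ that owns two edges, and let $\mathbf t$ be tangent to its third edge. Testing the definition of $\nabla_hv$ with $Q=z\mathbf t$, $z\in\cP^k$, gives $q\cdot\mathbf t=\nabla v\cdot\mathbf t\in\cP^{k-1}(K)$. Since $\mathbf t$ is not horizontal, $\deg\bar q_2\le k-1$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{ldg}]
(i) Let $\xi=u_h-\pi u$ and $\eta=\nabla_h\pi u-\nabla u$. Then
\[
\frac12\frac d{dt}\|\xi\|^2+\frac12|\nabla_h\xi|_J^2=((u-\pi u)_t,\xi)-B(\eta,\nabla_h\xi)-\big[(\nabla u_x,\nabla_h\xi)+(\Delta u_x,\xi)\big].
\]
By \eqref{pi}, the volume term in the first expression of \eqref{B} vanishes, and $|B(\eta,\nabla_h\xi)|\le Ch^{k-\frac12}|\nabla_h\xi|_J$. To bound the bracket, apply \eqref{conf} to the continuous Lagrange interpolant of $\nabla u_x$ and use $\|\nabla_h\xi\|\le Ch^{-1}\|\xi\|$. The result is $Ch^k\|\xi\|$. Young's and Gronwall's inequalities complete the proof.

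(ii) For large integers $i$, put $h=2\pi\,2^{-(2k+2)i}$ and $H=8^ih$. Then $H/h\to\infty$, and $H^{k+1}$ is a fixed multiple of $h^{k-\frac12}$. Cut the squares of side $h$ by parallel diagonals. Raise by $h/3$ each vertex whose abscissa is an odd multiple of $h$, except those on the lines $y\in H\mathbb Z$. These lines remain unions of edges, and away from them the mesh coincides with $h\mathcal T_*$.

Averaging $u_h$ over the translations by multiples of $2h$ in $x$ gives another solution of \eqref{LDG} and does not increase $E$. So we may assume that $u_h$ is $2h$-periodic in $x$. Put $v=T^{-1}\int_0^Tu_h\,dt$ and $f=(u_h(0)-u_h(T))/T$. Since $u$ is stationary,
\[
\|v-u\|\le E,\qquad\|f\|\le2E/T,\qquad B(\nabla_hv,\nabla_hp)=(f,p)\quad\forall p\in V_h.
\]
Let $p_H(y)\in V_h$ be the continuous Lagrange interpolant of $u$ of degree $k$ on the intervals $[jH,(j+1)H]$. The field $\nabla_hp_H=(0,p_H')$ is independent of $x$ and jumps only across horizontal edges. Hence $B(\cdot,\nabla_hp_H)=0$, and $p=v-p_H$ gives
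\begin{equation}\label{Jup}
|\nabla_hv|_J^2\le CE(E+H^{k+1}).
\end{equation}

We next make Lemma \ref{rigid} quantitative. The piecewise $\cP^k$ functions on $\mathcal T_*$ that are $2$-periodic in $x$ form a countable product of finite-dimensional spaces. Call a linear functional on this product \emph{local} if it involves finitely many coordinates. The product is the algebraic dual of the space of local functionals. Hence a local functional that vanishes on the common kernel of a family of local functionals is a finite linear combination of them.

Take as the family the moments of the jumps of $\nabla_hv$ and the numbers $B(\nabla_hv,\nabla_hp)$ for basis functions $p$. Let $\mathcal D$ be the forward difference in $y$ by one mesh step. By Lemma \ref{rigid}, each coefficient of $\mathcal D^k\nabla_hv$ on a period cell is a finite combination of members of this family. We translate these identities, rescale them and sum their squares. Since $\mathcal T_*$ has no horizontal edge, the jumps are controlled by $|\cdot|_J$. For large $i$ we obtain
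\begin{equation}\label{Jlow}
\|\mathcal D^k\nabla_hv\|_{L^2(\Omega')}\le C\big(h^{\frac12}|\nabla_hv|_J+h^2\|f\|\big),\qquad\Omega'=\{\operatorname{dist}(y,H\mathbb Z)>H/5\}.
\end{equation}

Choose a smooth, $1$-periodic function $\vartheta\ge0$, not identically zero, that vanishes within $\frac14$ of the integers. Let $\Psi$ be the continuous piecewise linear interpolant of $(0,\vartheta(y/H)u^{(k+1)}(y))$. Near the support of $\Psi$, interpolation commutes with the adjoint difference $\mathcal D^*$. Thus $(\mathcal D^*)^k\Psi$ is continuous and piecewise linear, with gradient bounded by $Ch^kH^{-k-1}$. By \eqref{conf},
\[
|(\mathcal D^k(\nabla_hv-\nabla u),\Psi)|=|(v-u,\dv(\mathcal D^*)^k\Psi)|\le CEh^kH^{-k-1}.
\]
On the other hand,
\[
(\mathcal D^k\nabla u,\Psi)=h^k\Big(\int_\Omega\vartheta(y/H)|u^{(k+1)}|^2+o(1)\Big)\ge ch^k.
\]
Combine these two relations with \eqref{Jlow} and \eqref{Jup}. With $X=E/h^{k-\frac12}$, we find
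\[
c\le C\big(EH^{-k-1}+h^{\frac12-k}|\nabla_hv|_J+h^{2-k}E\big)\le C\big(X+\sqrt{X(X+1)}\big).
\]
Therefore $X$ is bounded below by a positive constant.
\end{proof}

\subsection{The UWLDG method}

Consider $u_t+\Delta w=0$, with $w=\Delta u$ for the fourth order problem and $w=\Delta u_x$ for the fifth order problem. The UWLDG discretization of the first equation is
\begin{equation}\label{UW}
((u_h)_t,p)_K+(w_h,\Delta p)_K+\langle\widetilde{\nabla w}\cdot\bn,p\rangle_{\partial K}-\langle\widetilde w,\nabla p\cdot\bn\rangle_{\partial K}=0,
\end{equation}
with both fluxes taken from the owner. For the fourth order problem with tensor product elements on Cartesian meshes, the method is optimal \cite{TXS}. With $\cP^k$ elements on triangles it is not.

\begin{thm}\label{uwldg}
Let $k\ge2$ and $T>0$. For each of the two problems there is a fixed set of $2k$ smooth solutions with the following property. On every sufficiently fine triangulation, at least one of them satisfies
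\[
\max_{0\le t\le T}\|u-u_h\|\ge ch^{k-1}
\]
for all $u_h,w_h\in V_h$ that obey \eqref{UW}.
\end{thm}

\begin{proof}
Let $K$ own two edges, and let $e$ be its third edge. The conditions
\begin{equation}\label{zK}
z\perp\cP^{k-2}(K),\qquad z|_e\perp\cP^{k-1}(e),\qquad\nabla z\cdot\bn=0\text{ on }e
\end{equation}
amount to $\dim\cP^k-1$ linear equations. They have a solution $z_K\in\cP^k(K)$ of unit $L^2$ norm. By Green's formula, \eqref{UW} is equivalent to
\[
((u_h)_t+\Delta w_h,p)_K+\langle(\widetilde{\nabla w}-\nabla w_h)\cdot\bn,p\rangle_e-\langle\widetilde w-w_h,\nabla p\cdot\bn\rangle_e=0.
\]
Taking $p=z_K$ shows that $(u_h,z_K)_K$ is constant in time.

We claim that no nonzero solution $z$ of \eqref{zK} is orthogonal to $\cP^{k-1}(K)$. Suppose that $z\perp\cP^{k-1}(K)$. Use Cartesian coordinates $(s,\nu)$ with origin at the vertex opposite $e$ and with $e\subset\{\nu=\nu_0\}$. Let $z_0$ be the homogeneous polynomial of degree $k$ that equals $z$ on $e$. It is orthogonal to $\cP^{k-1}$ on every section of $K$ parallel to $e$, hence on $K$. Writing $z-z_0=(\nu_0-\nu)z_1$ and testing with $z_1\in\cP^{k-1}$ gives $z=z_0$. Euler's identity and $z_\nu|_e=0$ then show that $z|_e$ is a multiple of $s^k$. It is also a multiple of a Legendre polynomial with $k\ge2$ distinct zeros. So $z|_e=0$ and $z=0$, which proves the claim.

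Let $\kappa$ range over $(1,1),\dots,(1,k)$, and write $\mathbf x=(x,y)$. The powers $(\kappa\cdot\mathbf x)^{k-1}$ span the homogeneous polynomials of degree $k-1$. The claim, compactness of the set of triangle shapes, and scaling give
\[
\sum_\kappa|((\kappa\cdot\mathbf x)^{k-1},z_K)_K|^2\ge ch^{2k}.
\]
By Taylor expansion on $K$, the same bound holds for $\sum_\kappa|(e^{i\kappa\cdot\mathbf x},z_K)_K|^2$ when $h$ is small. At least $ch^{-2}$ triangles own two edges, so
\begin{equation}\label{mom}
\sum_\kappa\sum_K|(e^{i\kappa\cdot\mathbf x},z_K)_K|^2\ge ch^{2k-2}.
\end{equation}

As solutions, take the real and imaginary parts of $e^{i\kappa\cdot\mathbf x-a_\kappa t}$, where $a_\kappa=|\kappa|^4$ for the fourth order problem and $a_\kappa=i|\kappa|^4$ for the fifth order problem. Fix $t_0\in(0,T]$ with $e^{-a_\kappa t_0}\ne1$ for all $\kappa$. Since $(u_h,z_K)_K$ is constant, Bessel's inequality gives
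\[
\sum_K|(u(t_0)-u(0),z_K)_K|^2\le4\max_t\|u-u_h\|^2.
\]
By \eqref{mom}, the left side is at least $ch^{2k-2}$ for one of these solutions.
\end{proof}

\begin{remark}
For $k=1$, $z_K$ is a multiple of the tangential coordinate measured from the midpoint of $e$. Its mean vanishes only if $K$ is isosceles with base $e$. The same proof then shows that the $\cP^1$ scheme does not converge when the triangles stay uniformly away from isosceles shapes.
\end{remark}

\section{Concluding remarks}

We have shown that nonlinear Hamiltonian dispersive equations of any odd order can be approximated with the optimal order $k+1$ on unstructured simplicial meshes, in any dimension and without penalty terms. The LDG and UWLDG methods with alternating fluxes lose $\frac32$ orders in the worst case and at least two orders, respectively. The price of optimality in our method is that the fluxes are implicit and that the dissipated quantity is the Hamiltonian instead of the $L^2$ norm.

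The analysis is semidiscrete and assumes smooth periodic solutions and quasi-uniform meshes. We have not carried out numerical experiments. We do not know whether the condition $k\ge m+1$ in case (B) can be weakened. Degenerate dispersion, other boundary conditions and time discretization remain to be studied.

\end{document}
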